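\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Order}{\mathcal{O}}
\newcommand{\TOrder}{\tilde{\mathcal{O}}}
\newcommand{\CWED}{\textbf{CWED}}
\newcommand{\score}{\operatorname{sc}}
\newcommand{\stair}{\operatorname{stair}}
\newcommand{\test}{\operatorname{test}}
\newcommand{\exc}{\operatorname{exc}}
\def\dd{\mathinner{.\,.}}

\title{Weighted Edit Distance Under Grammar Compression:\\ Matching Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ and $Y$ be strings of total length $N$, given by straight-line programs of total size $n$, and let every edit operation have an integer cost between $0$ and $W$. The {\CWED} problem (\textbf{C}ompressed, \textbf{W}eighted, \textbf{E}dit \textbf{D}istance) is to compute the cost of a cheapest alignment of $X$ and $Y$.

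{\CWED} takes $\TOrder(nN)$ time when $W$ is a constant, but for arbitrary costs the best known bound is $\Order(n^{2/3}N^{4/3})$ [Hermelin et al., Algorithmica 2013]. The known conditional lower bounds stop at $(nN)^{1-o(1)}$ [Abboud et al., FOCS 2017; Ganesh et al., SODA 2022]. We close this gap for all polynomial relations among $n$, $N$ and $W$. We give:
\begin{itemize}
\item An $\Order(nN\sqrt{W}\log N)$-time algorithm.
\item A conditional lower bound of $\bigl(\min\{nN\sqrt{W},\,n^{2/3}N^{4/3}\}\bigr)^{1-o(1)}$, even for metric costs.
\end{itemize}
The lower bound assumes that the satisfiability of general Boolean formulas cannot be decided exponentially faster than by exhaustive search. Under this assumption the algorithm of Hermelin et al.~is optimal up to subpolynomial factors, and no polynomial dependence on $n$ brings the exponent of $N$ below $4/3$.

A related technique from string sanitization evaluates a dynamic programming (DP) table as a directed acyclic graph of smaller tables that are shared along dyadic intervals. For the lower bound we show that a single alignment of two highly compressible strings can execute such a graph.
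\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that two long and repetitive sequences, say two satellite regions of a genome, are stored in compressed form, and that we want to know how similar they are. Some mutations are far more likely than others, so each edit operation is given its own cost. We could decompress both sequences and fill the quadratic DP table. We would rather have the repetitions that saved space also save time. This paper determines how much time they can save.

The usual model for this question is the \emph{straight-line program} (SLP), a context-free grammar that generates one string. It captures the Lempel--Ziv family and many other compressors up to logarithmic factors~\cite{Rytter}. In the {\CWED} problem (\textbf{C}ompressed, \textbf{W}eighted, \textbf{E}dit \textbf{D}istance) we are given SLPs of total size $n$ for strings $X$ and $Y$ of total length $N$, together with integer edit costs in $[0,W]$. We must compute the weighted edit distance of $X$ and $Y$.

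\begin{example}
The rules $S_1\to\texttt{ab}$, $S_2\to S_1S_1$, $S_3\to S_2S_2$ generate $X=\texttt{abababab}$, and three similar rules generate $Y=\texttt{babababa}$. Under unit costs the distance is $2$: we delete the first letter of $X$ and append an \texttt{a}. If substitutions cost $1$ while insertions and deletions cost $5$, then it is best to substitute every letter, and the distance is $8$.
\end{example}

Lifshits~\cite{Lifshits} asked whether the edit distance of two SLPs can be computed in $\Order(nN)$ time. For fixed rational costs, that is, for $W=\Order(1)$ after scaling, this was achieved up to logarithmic factors by Tiskin~\cite{Tiskin}, Hermelin et al.~\cite{HLLW13} and Gawrychowski~\cite{Gaw}. For arbitrary costs, Hermelin et al.~obtained $\Order(n^{1.34}N^{1.34})$ time in 2009~\cite{HLLW09} and $\Order(n^{2/3}N^{4/3})$ time a year later~\cite{HLLW13}. The latter algorithm is easy to outline. It cuts the DP table into $\Order(N^2/b^2)$ blocks of side $\Order(b)$, of which only $\Order(n^2)$ are distinct. For each distinct block it builds a lookup table of boundary-to-boundary distances in $\Order(b^2)$ time. It then crosses every block in $\Order(b)$ time. Balancing $n^2b^2$ against $N^2/b$ gives the bound.

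In the other direction, Abboud et al.~\cite{ABBK} proved a conditional lower bound of $(nN)^{1-o(1)}$ for the longest common subsequence, and Ganesh et al.~\cite{GKLS} extended it to unit-cost edit distance. To our knowledge, neither side of the gap between $nN$ and $n^{2/3}N^{4/3}$ has moved since. For the different problem of computing small distances between uncompressed strings, Cassis et al.~\cite{CKW} separated arbitrary costs from unit costs under the APSP hypothesis, which has since been refuted~\cite{AV}.

\paragraph*{Our Results and Techniques}
We begin with an algorithm whose running time depends on the size of the costs.

\begin{restatable}{theorem}{upperthm}\label{the:upper}
There is an $\Order(nN\sqrt{W}\log N)$-time algorithm for {\CWED}.
\end{restatable}

Up to the logarithm, this improves on~\cite{HLLW13} whenever $W<(N/n)^{2/3}$. Our main result is that the better of the two algorithms is always optimal. We use the following assumption, which is of the kind introduced by Abboud et al.~\cite{AHVW}.

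\begin{hypothesis}[Formula-SAT]\label{hyp}
There is no $\epsilon>0$ such that the satisfiability of Boolean formulas with $\nu$ variables and $m$ leaves can be decided in $2^{(1-\epsilon)\nu}m^{\Order(1)}$ time.
\end{hypothesis}

Hypothesis~\ref{hyp} follows from the same statement for CNF formulas of unbounded width. The subexponential algorithms recently announced for 3-SAT contradict the fixed-width Strong Exponential Time Hypothesis, but they are not known to contradict even that CNF statement; see~\cite{KPSXZ}.

\begin{restatable}{theorem}{lowerthm}\label{the:lower}
Fix $0<\alpha\le1$, $\beta>0$ and $\epsilon>0$, and let $\rho=1+\alpha+\min\{\beta/2,(1-\alpha)/3\}$. Under Hypothesis~\ref{hyp}, no algorithm solves all instances of {\CWED} with $n\le N^\alpha$ and $W\le N^\beta$ in $\Order(N^{\rho-\epsilon})$ time. This holds even if the costs form a metric and the alphabet has at most $N^\epsilon$ letters.
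\end{restatable}

For $n=N^\alpha$ and $W=N^\beta$ we have $N^\rho=\min\{nN\sqrt W,\,n^{2/3}N^{4/3}\}$. Taking $\beta=2/3$ and $\alpha$ small rules out $\Order(n^cN^{4/3-\epsilon})$ time for every constant $c$. For arbitrary costs, the answer to Lifshits's question is therefore conditionally negative.

Our use of shared tables resembles an idea of Mieno et al.~\cite{MPSS}. To sanitize a string under edit distance, they replace one large DP table by a directed acyclic graph (DAG) of small ones, and they share lookup tables according to dyadic intervals. Theorem~\ref{the:upper} uses shared lookup tables in the ordinary way. It combines the scheme of~\cite{HLLW13} with the sparse representation of Monge matrices~\cite{Russo,GGK}, which Gorbachev and Kociumaka~\cite{GK} applied to integer edit costs.

The new ideas are in Theorem~\ref{the:lower}. A lookup table of side $b$ has $b^2$ entries, and one use of it depends on about $b$ of them. A hard instance should thus contain $b$ copies of a block, each depending on different entries. The nearby letters cannot tell a copy which entries to use, since then the strings would not compress. We instead keep this information in the \emph{slope} of the DP values that reach the copy. Reading a slope requires costs that grow linearly across the table. Such costs do not come from pairs of letters of a small alphabet, but their dyadic blocks do repeat \emph{up to additive constants}. We therefore view the table as a DAG of shared dyadic blocks, with the constants applied on the edges. Finally, we construct two short grammars whose alignment executes this DAG exactly.

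Several ingredients have earlier sources. Abboud and Dahlgaard~\cite{AD} used a convex background cost to make a path turn at a chosen cell, where a small perturbation is read; see also~\cite{CKW}. Grammars that enumerate assignments appear in~\cite{ABBK}, and alignments that evaluate formulas appear in~\cite{AHVW}. Storing differences of DP values goes back to Masek and Paterson~\cite{MP}, and we describe them in the language of box-ball systems with a carrier~\cite{TM}. Our last step is a weighted form of the alignment gadgets of~\cite{ABV,BK}.

\paragraph*{Paper Organization}
Section~\ref{sec:prel} fixes notation and defines an intermediate problem on staircases. Section~\ref{sec:upper} proves Theorem~\ref{the:upper}. Section~\ref{sec:template} turns a formula into a staircase instance with few distinct dyadic blocks, and Section~\ref{sec:dag} turns any such instance into compressed strings. Section~\ref{sec:lower} combines the two steps to prove Theorem~\ref{the:lower}.

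\section{Preliminaries}\label{sec:prel}

\paragraph*{Strings and Grammars}
We index strings from $0$ and write $X[0\dd i)$ for the prefix of $X$ of length $i$. The empty string is $\varepsilon$. An SLP is a sequence of rules, each of which expands a new symbol into a letter or into two earlier symbols. Its \emph{size} is the number of rules. A run of $y$ equal letters needs $\Order(1+\log y)$ rules.

Intervals consist of integers, and logarithms are binary. An interval $[ky,(k+1)y)$ is \emph{dyadic} if $y$ is a power of two and $k$ is an integer. A \emph{dyadic block} of a matrix is the submatrix given by two dyadic intervals of equal length. We work on a word RAM with words of $\Omega(\log(NW))$ bits.

\paragraph*{The {\CWED} Problem}
An \emph{alignment} of $X$ and $Y$ is a sequence of pairs of positions that is strictly increasing in both coordinates. An aligned pair of letters $a,b$ costs $w(a,b)$. An unaligned letter $a$ of $X$ costs $w(a,\varepsilon)$, and an unaligned letter $b$ of $Y$ costs $w(\varepsilon,b)$.

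\begin{problem}[\CWED]
Given SLPs of total size $n$ for strings $X$ and $Y$ of total length $N$, and a table $w$ of integer costs in $[0,W]$ with $W\ge1$, compute the minimum cost $d_w(X,Y)$ of an alignment.
\end{problem}

\paragraph*{Scores}
Given nonnegative \emph{scores} $s(a,b)$, let $\score(X,Y)$ be the largest total score of the pairs in an alignment. Costs and scores can be converted into each other.

Given $w$, put $s(a,b)=\max\{0,w(a,\varepsilon)+w(\varepsilon,b)-w(a,b)\}\in[0,2W]$. Then $d_w(X,Y)$ is the cost of the empty alignment minus $\score(X,Y)$.

Conversely, let $X$ and $Y$ use disjoint alphabets, with scores in $[0,\Lambda]$. For a letter $a$ of $X$ and a letter $b$ of $Y$, put $w(a,b)=w(b,a)=2\Lambda-s(a,b)$. Give cost $\Lambda$ to all other pairs of distinct symbols, including $\varepsilon$, and cost $0$ to equal symbols. All nonzero costs lie in $[\Lambda,2\Lambda]$, so $w$ is a metric, and
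\begin{equation}\label{eq:metric}
d_w(X,Y)=\Lambda(|X|+|Y|)-\score(X,Y).
\end{equation}

\paragraph*{Formulas}
A formula is a binary tree with $\wedge$ or $\vee$ at every inner node and a literal at every leaf. Its depth is not restricted.

\paragraph*{The Staircase Problem}
A \emph{staircase} in a $V\times V$ integer matrix $A$ picks one cell $(r,c_r)$ in every row, with $c_0\le c_1\le\dots\le c_{V-1}$. We write $\stair(A)$ for the minimum of $\sum_rA[r][c_r]$ over all staircases.

We need families of such matrices. Let $V\ge2$ be a power of two, and let $\xi_1,\dots,\xi_{2h}$ be Boolean variables, where $h\ge1$. Consider a $V\times V$ matrix $A$ whose entries are expressions $b+e\xi_i$ with $b\in\mathbb Z$ and $e\in\{-1,0,1\}$. An assignment $\xi$ turns $A$ into an integer matrix $A_\xi$. We call $A$ an \emph{$(H,\omega)$-template} if the following hold.
\begin{description}
\item[T1] For every $\xi$, the entries of $A_\xi$ lie in $[-H,H]$. All entries in column $0$ of $A$ equal one integer $Q$.
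\item[T2] For every $\xi$, every column $c\ge1$ and every interval $I$ of rows, we have $\sum_{r\in I}(A_\xi[r][c-1]-A_\xi[r][c])\le H$.
\item[T3] Every dyadic block has a \emph{type}, with at most $\omega$ types for each side length. If two blocks have the same side and type, then one is obtained from the other by adding one integer to all entries.
\item[T4] Entries and types can be computed from their coordinates in $(2h\omega\log V)^{\Order(1)}$ time.
\end{description}

\section{Compact Lookup Tables for Bounded Costs}\label{sec:upper}

In this section we store the lookup table of a block of side $b$ using $\Order(Wb)$ numbers. The \emph{density} of a matrix $M$ at $(i,j)$ is $M[i][j+1]+M[i+1][j]-M[i][j]-M[i+1][j+1]$. The matrix is \emph{Monge} if no density is negative. Its \emph{core} is the list of nonzero densities, and its \emph{condensed form} consists of the core, the first row and the first column. We use two known results.

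\begin{theorem}[\cite{GGK}]\label{the:ggk}
Consider Monge matrices given in condensed form, with dimensions and core sizes at most $z$. The min-plus product of two such matrices is Monge, and its condensed form can be computed in $\Order(z\log z)$ time. After $\Order(z\log z)$-time preprocessing of such a matrix, each of its entries can be read in $\Order(\log z)$ time.
\end{theorem}

\begin{lemma}[\cite{GKLS}, following~\cite{HLLW13}]\label{lem:phrases}
Given an SLP of size $n$ for $X$ and an integer $b\ge1$, we can compute in $\Order(n+|X|/b)$ time an SLP of size $\Order(n)$ and a partition of $X$ into at most $\lceil3|X|/b\rceil$ phrases. Each phrase has length at most $b$ and is generated by a symbol of the new SLP.
\end{lemma}

Convert the costs to scores in $[0,2W]$. Consider the usual alignment grid of $X$ and $Y$. Give each diagonal edge the length $2W-s$, where $s$ is the score of its cell. Give each horizontal and vertical edge the length $W$, and add its reverse with the same length. The shortest forward path from $(0,0)$ to $(i,j)$ has length
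\[f(i,j)=W(i+j)-\score(X[0\dd i),Y[0\dd j)).\]
The values of $f$ at the two ends of a horizontal or vertical edge differ by at most $W$. Hence no walk that uses reverse edges is shorter.

The \emph{inputs} of a rectangular block are the vertices on its left and top sides, and the \emph{outputs} are those on its bottom and right sides. Both are numbered from the bottom-left corner to the top-right corner. A \emph{lookup table} of the block is an integer Monge matrix $M$ such that:
\begin{enumerate}
\item adjacent entries differ by at most $W$; and
\item $M[i][j]$ is the length of some walk from input $i$ to output $j$ within the block, and no forward path between them is shorter.
\end{enumerate}
The densities in a row are nonnegative integers whose sum telescopes to at most $2W$. So a block with sides at most $b$ has a core of size $\Order(Wb)$. By the second condition, the value of $f$ at output $j$ is the minimum, over all inputs $i$, of the value at $i$ plus $M[i][j]$.

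\paragraph*{Merging Tables}
A single cell of score $s$ has the lookup table with rows $(0,W,2W)$, $(W,2W-s,W)$ and $(2W,W,0)$. Now take two blocks side by side; vertical neighbours are symmetric. Let $M$ be the table of the left block, with indices in $[0,k]$. Extend it along the top side of the right block by putting
\[M^+[i][j]=M[\min\{i,k\}][\min\{j,k\}]+W\,\bigl|\max\{i,k\}-\max\{j,k\}\bigr|.\]
This is a sum of two Monge matrices, and its adjacent entries differ by at most $W$. Its entries are lengths of walks, since $M[k][k]=0$. Extend the table of the right block in the same way along the bottom side of the left block.

The bottom side of the left block, the common side and the top side of the right block form a path. Every forward path from an input to an output of the union meets it. The min-plus product of the two extensions therefore satisfies condition~2. The product also preserves condition~1, so it is a lookup table of the union.

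\paragraph*{Time Complexity}
If $n\sqrt W>N$, we fill the whole DP table. Otherwise we apply Lemma~\ref{lem:phrases} to both strings with $b=\lceil N/(n\sqrt W)\rceil$. There are $\Order(n^2)$ pairs of symbols whose expansions have length at most $b$. We compute their tables bottom-up with one merge per pair, which takes $\Order(n^2Wb\log N)$ time by Theorem~\ref{the:ggk}. We then propagate $f$ through the $\Order(N^2/b^2)$ pairs of phrases. For each pair the SMAWK algorithm~\cite{SMAWK} finds all output values by reading $\Order(b)$ entries. The total time is $\Order((n^2Wb+N^2/b)\log N)$, which proves our upper bound.

\upperthm*

\section{Templates for Formulas of Arbitrary Depth}\label{sec:template}

In this section we pack about $\mu T^4$ assignments into a template of side about $\mu T^3$. This is where the exponent $4/3$ comes from.

\begin{lemma}\label{lem:template}
Let $F$ be a formula with $m$ leaves, and let $D$ be the least power of two with $D\ge8m$. Let $T\ge2$ and $\mu\ge D$ be powers of two. Suppose that the variables of $F$ are among $\xi_1,\dots,\xi_{2h}$ and the bits of two numbers $\delta\in[0,T^2)$ and $z\in[0,\mu T^2/D)$, and that $F$ is false whenever $\delta=0$. Then there are a $(6DT^2,\Order(D^8))$-template $A$ of side $8D\mu T^3$ and an explicit integer $s_0$ such that, for every $\xi$:
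\begin{enumerate}
\item $\stair(A_\xi)<s_0$ if $F(\xi,\delta,z)$ is true for some $\delta$ and $z$; and
\item $\stair(A_\xi)=s_0$ otherwise.
\end{enumerate}
\end{lemma}

\subsection{Drawing the Formula in a Grid}

A \emph{network} of side $a$ has the nodes $(x,s)\in[0,a]^2$. The \emph{$0$-edge} of $(x,s)$ leads to $(x+1,s)$, and its \emph{$1$-edge} leads to $(x,s+1)$. Every edge is labelled with a literal or a constant, and all edges not contained in the square count as false. The edges that leave nodes with $x+s=i$ form \emph{layer} $i$. We use the classical series-parallel representation of a formula.

\begin{lemma}\label{lem:network}
$F$ has a network of side $a\le2m-1$, with at most one literal in each layer, in which the true edges lead from $(0,0)$ to $(a,a)$ exactly when $F$ is true.
\end{lemma}
\begin{proof}
Edges that we do not mention are false. For a literal take $a=1$, put the literal on $(0,0)\to(1,0)$, and make $(1,0)\to(1,1)$ true.

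Let $F_1$ and $F_2$ have networks of sides $a_1$ and $a_2$. For $F_1\wedge F_2$, place their origins at $(0,0)$ and $(a_1,a_1)$. For $F_1\vee F_2$, take $a=a_1+a_2+1$ and place their origins at $(0,1)$ and $(a_1+1,a_1)$. Make the straight connections in the following two routes true:
\begin{gather*}
(0,0)\to(0,1)\overset{F_1}{\leadsto}(a_1,a_1+1)\to(a_1,a)\to(a,a),\\
(0,0)\to(a_1+1,0)\to(a_1+1,a_1)\overset{F_2}{\leadsto}(a,a-1)\to(a,a).
\end{gather*}
The routes share only their ends. The first network lies in layers $1,\dots,2a_1$, and the second lies in later layers.
\end{proof}

Fix this network, and note that $D\ge4a$.

\subsection{Constructing the Template}

Put
\[L=\mu T^2,\qquad P=DL,\qquad R=2TP,\qquad V=4R,\qquad Q=2DT^2.\]
We think of antidiagonals as \emph{times}. The times in $[0,TP)$ form the \emph{warm-up}. The times in $[TP,R)$ form $T$ \emph{rounds}, each made of $D$ \emph{phases} of length $L$. We write such a time as
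\[t=TP+\tau P+iL+u,\qquad \tau\in[0,T),\quad i\in[0,D),\quad u\in[0,L).\]

\paragraph*{Background Costs}
Define
\[
\theta(t)=\begin{cases}
2DT\lfloor t/P\rfloor&\text{in the warm-up,}\\
D\bigl(\lfloor u/\mu\rfloor+\lceil u/\mu\rceil-2\tau\bigr)&\text{in the rounds,}\\
Q&\text{if }t\notin[0,R).
\end{cases}
\]
All values of $\theta$ are multiples of $D$ in $[-Q,Q]$. For $k\in[0,T)$, let \emph{lane} $k$ have the slope $\sigma_k=2DTk$. A time is \emph{cheap}, \emph{neutral} or \emph{expensive} for lane $k$ if $\theta(t)$ is below, equal to or above $\sigma_k$, respectively. The warm-up has $kP$ cheap times and $P$ neutral times. In each phase of round $\tau$, the cheap times are those with $u<\mu\delta$, where
\[\delta=kT+\tau,\]
and the only neutral time has $u=\mu\delta$. Every $\delta\in[0,T^2)$ arises from exactly one lane and one round.

Let $J$ be a finite set of times. A time is \emph{wrong} for $J$ and lane $k$ if it is cheap and missing from $J$, or expensive and present in $J$. With $\psi_k(j)=\sigma_kj-\sum_{t\text{ cheap}}(\sigma_k-\theta(t))$ we have
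\begin{equation}\label{eq:wrong}
\sum_{t\in J}\theta(t)=\psi_k(|J|)+\sum_{t\text{ wrong}}|\theta(t)-\sigma_k|,
\end{equation}
and every wrong time contributes at least $D$. The cheap times of one phase contribute $D(\mu\delta^2+\delta)$ to the sum in the definition of $\psi_k$. Hence
\begin{gather*}
\psi_k(j)=2DTkj-DTPk(k+1)-D^2\sum_{\delta=kT}^{kT+T-1}(\mu\delta^2+\delta),\\
\psi_{k+1}(j)-\psi_k(j)=2DT\bigl(j+\kappa-2(k+1)P\bigr),\qquad\text{where }\kappa=DT(\mu-1)/2.
\end{gather*}
Here $\kappa$ is an integer in $[0,P)$. So the upper envelope $\Psi=\max_{k\in[0,T)}\psi_k$ has the increments
\begin{equation}\label{eq:g}
g(r):=\Psi(r+1)-\Psi(r)=2DT\min\Bigl\{T-1,\Bigl\lfloor\frac{r+\kappa}{2P}\Bigr\rfloor\Bigr\}\qquad(r\ge0).
\end{equation}

\paragraph*{Tests}
From a time $t$ in the rounds and an integer $j$ we decode
\begin{gather*}
\delta=\lfloor u/\mu\rfloor,\qquad e=u\bmod\mu,\qquad\zeta=j-(i+1)\mu\delta-e,\\
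s=\zeta\bmod D,\qquad z=\lfloor(\zeta\bmod L)/D\rfloor.
\end{gather*}
We call $s$ the \emph{state}. If $\delta\ge1$, $e\le1$ and $s\le i<2a$, we put
\[\varphi(t,j)=\bigl[\text{the $e$-edge of $(i-s,s)$ is false under $(\xi,\delta,z)$}\bigr]-[i=0],\]
where a bracket is $1$ if its condition holds and $0$ otherwise. In all other cases, including times outside the rounds, $\varphi(t,j)=0$. Thus $\varphi$ takes values in $\{-1,0\}$ in phase $0$ and in $\{0,1\}$ in the other phases. It vanishes at the first time of every phase.

\paragraph*{The Matrix}
Let cell $(r,c)$ have the time $t=r+c-R$, and define
\[
A[r][c]=\begin{cases}
\theta(t)+\varphi(t+1,r+1)-\varphi(t,r)&\text{if }r<R,\ c<2R\quad\text{(left part)},\\
g(r)+Q\cdot[c-2R<r]&\text{if }r<R,\ c\ge2R\quad\text{(right part)},\\
Q&\text{if }r\ge R\quad\text{(bottom part)}.
\end{cases}
\]
An entry involves at most one layer of the network, and so at most one literal. It therefore has the form required of a template. Finally, let $s_0=\Psi(R)+3RQ$.

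\subsection{Correctness}

The cells of a staircase in the left part occupy an initial sequence of rows, and their times increase strictly. Let $J$ be the set of these times. The cell with time $t\in J$ lies in row $j(t)=|\{t'\in J:t'<t\}|$. Define
\begin{gather*}
\test(J)=\sum_{t\in J}\bigl(\varphi(t+1,j(t)+1)-\varphi(t,j(t))\bigr),\\
\exc(J)=\sum_{t\in J}\theta(t)+\test(J)-\Psi(|J|).
\end{gather*}
The rows in $[|J|,R)$ cost at least $\Psi(R)-\Psi(|J|)$, with equality if we use the last column. So the staircase costs at least $s_0+\exc(J)$. Conversely, for every $J=\{t_0<t_1<\cdots\}\subseteq[0,R)$ some staircase costs exactly $s_0+\exc(J)$: take $c_r=t_r-r+R$ for $r<|J|$, and the last column afterwards.

\paragraph*{Rounds Without Wrong Times}
Fix a lane $k$, and consider a round $\tau$ with no wrong time. Let $\delta=kT+\tau$, and let $j_0$ be the number of times of $J$ before the round. In phase $i$, the set $J$ contains exactly the offsets $u<\mu\delta+e_i$, for some $e_i\in\{0,1\}$. Their contribution to $\test(J)$ telescopes to the value of $\varphi$ at
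\[u=\mu\delta+e_i,\qquad j=j_0+(i+1)\mu\delta+e_0+\dots+e_i.\]
Decoding returns this $\delta$, the bit $e=e_i$, and $\zeta=j_0+e_0+\dots+e_{i-1}$. There are three cases.
\begin{enumerate}
\item If $\delta=0$, the round contributes $0$.
\item If $\delta\ge1$ and $D\nmid j_0$, phase $0$ contributes $0$, so the round contributes at least $0$.
\item If $\delta\ge1$ and $D\mid j_0$, then in phase $i<2a$ the state is $e_0+\dots+e_{i-1}\le i$, and $z=(j_0\bmod L)/D$. The bits $e_0,\dots,e_{2a-1}$ describe a path from $(0,0)$. The round contributes the number of false edges on this path minus one.
\end{enumerate}
In every case, a round contributes $0$ if its state is at least $2a$ throughout its first $2a$ phases.

\paragraph*{Cheap Staircases}
If $J$ has no wrong time for lane $k$, then $J\subseteq[0,R)$, and $\exc(J)\le\test(J)$ by~\eqref{eq:wrong}. Take all cheap times of lane $0$ and $D-1$ neutral times of the warm-up. The state is $D-1$ in every phase, so $\test(J)=0$. Thus $\stair(A_\xi)\le s_0$ always holds.

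Now let $F(\xi,\delta,z)$ be true, and write $\delta=kT+\tau\ge1$. Take all cheap times of lane $k$, and choose neutral times as follows. In round $\tau$, let $e_0,\dots,e_{2a-1}$ describe a true path, and let $e_{2a}=\dots=e_{3a-1}=1$. If $\tau>0$, also take the neutral time in the last phase of round $\tau-1$. Take no other neutral time in the rounds. Finally, take fewer than $L$ neutral times in the warm-up, so that round $\tau$ starts with $j_0\equiv Dz\pmod L$.

The state is $D-1$ in all earlier rounds and $2a$ in all later ones. Round $\tau$ contributes $-1$. Hence $\stair(A_\xi)<s_0$.

\paragraph*{No Cheaper Staircases}
Suppose that $F(\xi,\cdot,\cdot)$ is unsatisfiable. Take any $J$, and a lane $k$ with $\psi_k(|J|)=\Psi(|J|)$. By~\eqref{eq:wrong}, $\exc(J)$ is at least $\test(J)$ plus $D$ times the number of wrong times. We check that every round adds a nonnegative amount to this sum.

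A path of $2a$ true edges from $(0,0)$ would end at $(a,a)$, so there is no such path. By the three cases above, a round without wrong times contributes at least $0$.

Consider a round with $x\ge1$ wrong times. Split $J$ into maximal runs of consecutive times within single phases. Without wrong times a phase has at most one run, and adding or removing a time creates at most one more. The first $2a$ phases therefore contain at most $2a+x$ runs. Each run telescopes to a difference of two values of $\varphi$, which is at least $-1$. The round thus adds at least $Dx-(2a+x)\ge0$.

Hence $\exc(J)\ge0$ for all $J$, and $\stair(A_\xi)=s_0$.

\subsection{The Template Conditions}

Let $H=3Q=6DT^2$. The entries lie in $[-H,H]$. In the left part, column $0$ has only negative times, so it is constant. This gives T1.

For T2 we may ignore the bottom part. Let $1\le c<2R$. The $\theta$-terms telescope to a difference of two values of $\theta$, and the $\varphi$-terms telescope in each of the two columns. The sum is at most $2Q+4\le H$. For $c\ge2R$, only row $c-2R$ can contribute a positive term, and this term is at most $Q$.

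\paragraph*{The Number of Types}
For each side $y\ge R$ there are at most $16$ blocks, and each gets its own type. Let $y\le R/2$, so that a block lies within one part. The bottom part needs one type. In the right part the bracket has three patterns. By~\eqref{eq:g}, $g$ has at most two patterns on dyadic intervals of length $y$, up to additive constants.

A block in the left part is determined by $\theta$ on two adjacent dyadic intervals of length $y$, and by $\varphi$ on four dyadic $y\times y$ squares of the $(t,j)$-plane.

On one such interval, $\theta$ is determined up to a constant by the case of its definition that applies and by whether $\mu$ divides the first time. The difference $\theta(t+1)-\theta(t)$ between the two intervals takes $\Order(1)$ values. So $\theta$ contributes $\Order(1)$ patterns.

It remains to show that $\varphi$ has $\Order(D^2)$ patterns on a dyadic square within the rounds. There $\varphi$ has period $P$ in $t$ and period $L$ in $j$. For $y>L$, the pattern thus depends only on the index of the first phase.

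For $y\le L$, the square lies in one phase $i$, and we may assume $i<2a$. Write $u=u_1+u'$ and $j=j_1+j'$, where $y$ divides $u_1$ and $j_1$, and $u',j'\in[0,y)$. The map $f(u)=(i+1)\mu\lfloor u/\mu\rfloor+(u\bmod\mu)$ multiplies the value of each bit of $u$ by $1$ or by $i+1$. Therefore
\[\zeta=\zeta_1+j'-f(u'),\qquad\text{where $\zeta_1=j_1-f(u_1)$ is a multiple of $y$ and $0\le f(u')<2ay$.}\]
So $\zeta$ stays within the dyadic interval of length $Dy$ that contains $\zeta_1$ and the one before it. We record:
\begin{enumerate}
\item the index $i$ and the residue $\zeta_1\bmod Dy$, each with at most $D$ possible values;
\item the values $\min\{u_1\bmod\mu,\,2\}$ and $[u_1\ge\mu]$;
\item if layer $i$ reads a bit of $u$ of weight at least $y$, the value of this bit; and
\item if layer $i$ reads a bit of $\zeta\bmod L$ of weight at least $Dy$, its values on the two intervals.
\end{enumerate}
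Together with $(u',j')$, this record determines the state, whether $\delta\ge1$, and the value $\min\{e,2\}$. It also determines the variable read in layer $i$, unless that variable belongs to $\xi$. Hence it determines $\varphi$ as an expression in $\xi$.

There are $\Order(D^2)$ records per square, and so $\Order(D^8)$ types. All of them are computed directly from coordinates. This gives T3 and T4 and completes the proof of Lemma~\ref{lem:template}.

\section{A DAG of Dyadic Tables Inside Two Strings}\label{sec:dag}

In this section we show that every template can be simulated by compressed strings that are only slightly longer than its side.

\begin{lemma}\label{lem:strings}
Fix $\eta>0$. For every $(H,\omega)$-template $A$ of side $V$ there are an integer $s_1$, a score table, and strings $X_u$ and $Y_v$ for $u,v\in\{0,1\}^h$, such that
\[\score(X_u,Y_v)=s_1-\stair(A_{uv}).\]
The strings $X_u$ have equal lengths and share no letter with the strings $Y_v$. For some $G=(2h\omega\log V)^{\Order(1)}$, the lengths are at most $GV^{1+\eta}$, the scores are integers in $[0,GHV^\eta]$, and the alphabet has at most $G$ letters. The number $s_1$, the table, and an SLP of size at most $G$ for any one string can be computed in $\Order(G)$ time.
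\end{lemma}

Throughout the proof, $u$ and $v$ are the two halves of the assignment $\xi=uv$.

\subsection{The Staircase Table as a DAG}\label{sec:blocks}

Define $S[0][c]=0$, $S[r][0]=Qr$ and
\[S[r+1][c+1]=\min\{S[r+1][c],\ S[r][c+1]+A_\xi[r][c]\}.\]
The left boundary acts as a second copy of column $0$, so $S[V][V]=\stair(A_\xi)$. Cell $(r,c)$ receives $q=S[r+1][c]-S[r][c]$ from the left and $p=S[r][c]-S[r][c+1]$ from above. It passes on
\begin{equation}\label{eq:cell}
q'=\min\{p+q,\,A_\xi[r][c]\}\ \text{ to the right},\qquad p'=p+q-q'\ \text{ downwards}.
\end{equation}

Applying~\eqref{eq:cell} to all cells of a $y\times y$ matrix $C$ maps a pair of vectors $(\mathbf q,\mathbf p)$ to a pair $(\mathbf p',\mathbf q')$. We list $q$-values from bottom to top and $p$-values from left to right. An input is \emph{tame} for $C$ if, throughout this computation, every $p$-value lies in $[0,H]$ and every $q$-value is within $2H$ of every entry of $C$. A tame input induces tame inputs for all sub-blocks. If $C$ is a block of $A_\xi$, tameness implies $|q|\le3H$.

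\begin{lemma}\label{lem:tame}
The following statements hold.
\begin{enumerate}
\item Adding $\Delta$ to all entries of $C$ and of $\mathbf q$ adds $\Delta$ to all entries of $\mathbf q'$, keeps $\mathbf p'$, and preserves tameness.
\item For a block of $A_\xi$, the constant input $(-H,0)$ is tame and gives the constant output $(0,-H)$.
\item For $A_\xi$ itself, the constant input $(Q,0)$ is tame, and the entries of $\mathbf q'$ sum to $\stair(A_\xi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first two statements can be read off~\eqref{eq:cell}. In the third, the sum telescopes to $S[V][V]$. All $p$-values are nonnegative, so $\min\{q,A_\xi[r][c]\}\le q'\le A_\xi[r][c]$. Thus all $q$-values lie in $[-H,H]$. In column $0$ the $p$-values stay zero. In a column $c\ge1$ we have $p'\le\max\{0,\,p+A_\xi[r][c-1]-A_\xi[r][c]\}$, and T2 gives $p'\le H$.
\end{proof}

A block of side $By$ is a DAG of $B^2$ sub-blocks of side $y$. Cut its input into $2B$ vectors of length $y$, called \emph{tokens}, at positions $0,\dots,2B-1$. Initially the first $B$ of them are $q$-tokens and the rest are $p$-tokens. We evaluate the DAG in \emph{stages} $d=0,\dots,2B-2$. In stage $d$, every sub-block $(i,j)$ with $i+j=d$ takes the $q$-token at position $B-1-i+j$ and the $p$-token after it. It replaces them by its output $(\mathbf p',\mathbf q')$. The tokens left after the last stage form the output of the block.

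\subsection{Moving Data with an Alignment}

Give each pair of a row letter and a column letter a \emph{price} $\pi\in\mathbb Z\cup\{\infty\}$, and consider the following process on strings $X$ (rows) and $Y$ (columns). Each column holds a \emph{content}, initially $0$, and is \emph{empty} when its content is $0$. The rows are processed in order. Each row starts with an \emph{entry load} that depends on its letter, and visits the columns from left to right. If it reaches a column of content $x$ with load $z$, then
\[\text{the content becomes }z-\min\{z,\pi\},\qquad\text{the load becomes }x+\min\{z,\pi\}.\]
In words, the row drops whatever exceeds the price and picks up the old content. An empty column of price $\infty$ has no effect. The load after the last column is the \emph{exit load}.

\begin{lemma}\label{lem:carrier}
Suppose that all loads and all finite prices lie in $[-\lambda,\lambda]$. Give a pair of letters the score $\lambda-\min\{\pi,\lambda\}$. Give a row letter and a new column letter $\triangleright$ the score $\lambda$ minus the entry load. Then $\score(X,\triangleright^{|X|}Y)$ equals $\lambda|X|$ minus the sum of all exit loads.
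\end{lemma}
\begin{proof}
Let $E[i][j]=\lambda i-\score(X[0\dd i),\triangleright^{|X|}Y[0\dd j))$. We claim that row $i$ reaches column $j$ with load $z=E[i+1][j]-E[i][j]$ and finds the content $x=E[i][j]-E[i][j+1]$. This is right for the entry loads and the initial contents. The alignment recurrence gives
\[E[i+1][j+1]-E[i][j]=\min\{z,\ \lambda-x,\ \pi,\ \lambda\}.\]
Since $z\le\lambda$ and $x+\min\{z,\pi\}\le\lambda$, the right side is $\min\{z,\pi\}$. The claim follows by induction. The exit loads then sum to $E[|X|][|Y|]$.
\end{proof}

A \emph{segment} is a range of $y$ consecutive columns, and its content is a vector. Our basic operation moves the contents of segments and adds constants to them.

\begin{lemma}[Shift]\label{lem:shift}
Let $I_1,\dots,I_k$ be disjoint segments, listed from left to right. Suppose that all columns outside $I_1\cup\dots\cup I_{k-1}$ are empty. Let $\gamma_1,\dots,\gamma_{k-1}$ be integers with sum $0$, such that adding $\gamma_i$ keeps the content of $I_i$ nonnegative. Consider $y$ rows with entry load $0$, with price $-(\gamma_1+\dots+\gamma_{i-1})$ on $I_i$, and with price $\infty$ elsewhere. These rows move the content of each $I_i$ to $I_{i+1}$, add $\gamma_i$ to it, and leave $I_1$ empty. Their exit loads are $0$.
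\end{lemma}
\begin{proof}
Consider only the columns of finite price. The first has price $0$ and receives $0$. Suppose that a row reaches a column of price $\pi$ and content $x$ with load at least $\pi$. It leaves with load $x+\pi$. The next column, of price $\pi'$, then receives $x+\pi-\pi'$, provided that this number is nonnegative.

The difference $\pi-\pi'$ is $\gamma_i$ when we pass from $I_i$ to $I_{i+1}$, and $0$ otherwise. In $y$ rows a value passes at most one segment boundary, so the proviso always holds. Each row thus moves all values forward by one column. The last column has price $0$ and is empty before each of the $y$ rows, so the exit loads are $0$.
\end{proof}

\begin{example}
Take $y=1$, contents $(5,0,2,0)$ and increments $(-3,0,3)$. The prices are $(0,3,3,0)$. The row leaves the four columns with loads $5,3,5,0$, and the new contents are $(0,2,0,5)$.
\end{example}

A shift is \emph{plain} if all increments are zero. Suppose that the listed segments form groups of four, and that the last two segments of each group are empty. Then two plain shifts move the first pair of each group to its second pair. We call this a \emph{transfer}.

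\subsection{Constructing the Gadgets}

Let $\hat B$ be the least power of two with $\hat B\ge(84\omega)^{1/\eta}$, and let $K=\lceil\log V/\log\hat B\rceil$. Choose powers of two $1=y_0<y_1<\dots<y_K=V$ with $y_\ell/y_{\ell-1}\le\hat B$.

The only \emph{representative} of level $K$ is $A$. For $\ell=K,\dots,1$, cut all representatives of level $\ell$ into blocks of side $y_{\ell-1}$, and keep one block of each type. These are the representatives of level $\ell-1$. Contents cannot be negative, so at level $\ell$ we store $q$-values with the \emph{bias}
\[\Gamma_\ell=3H(6\omega)^\ell.\]

For each level $\ell$ we build one row string $X^\ell$. For each representative $C$ of that level we build a column string $Y^\ell_C$, its \emph{gadget}. The first $2y_\ell$ columns of a gadget are its \emph{input port}, and the last $2y_\ell$ are its \emph{output port}. We maintain the following invariant.

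\begin{quote}
Let $(\mathbf q,\mathbf p)$ be tame for $C$, with output $(\mathbf p',\mathbf q')$. Let the input port hold $(\mathbf q+\Gamma_\ell,\mathbf p)$, and let the rest of $Y^\ell_C$ be empty. If every row of $X^\ell$ enters the gadget with load $0$, then every row leaves it with load $0$. Afterwards the output port holds $(\mathbf p',\mathbf q'+\Gamma_\ell)$, and the rest of the gadget is empty.
\end{quote}

Each level also has a \emph{delay gadget} of $|X^\ell|+2y_\ell$ columns. It uses three new letters, one for each port and one for the interior. All three have price $0$ against every letter of $X^\ell$. Each row moves the contents forward by one column, so this gadget copies its input port to its output port, and rows that enter with load $0$ leave with load $0$. All prices that we do not specify are $\infty$.

\paragraph*{Level Zero}
The string $X^0$ has $2h$ distinct letters. Its $i$th letter also records $\xi_i$ if $i\le h$. For the representative $b+e\xi_i$ (take $i=1$ if $e=0$), the gadget has $2h+3$ new letters, in columns $1,\dots,2h+3$. The letter in column $i+2$ also records $\xi_i$ if $i>h$.

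Every row other than row $i$ has price $0$ on the whole gadget. Row $i$ has price $\Gamma_0+b+e\xi_i$ on column $i+2$ and price $0$ on column $i+3$. The first $i-1$ rows bring the input to columns $i$ and $i+1$. Row $i$ picks up $q+\Gamma_0+p$. By~\eqref{eq:cell}, it drops $p'$ in column $i+2$ and $q'+\Gamma_0$ in column $i+3$. The remaining rows bring these two values to the output port.

\paragraph*{The Columns of a Higher Level}
Let $\ell\ge1$, $y=y_{\ell-1}$ and $B=y_\ell/y$. Note that $B$ is even. A \emph{wrapper} of a gadget $Y'$ of level $\ell-1$ is a string
\[a_1\,b_1\,a_2\,b_2\ Y'\ c_1\,d_1\,c_2\,d_2,\]
in which the eight outer pieces are segments. A \emph{station} consists of two segments, called its \emph{platforms}, followed by one wrapper for every gadget of level $\ell-1$, including the delay gadget.

The string $Y^\ell_C$ consists of an input port of $2B$ segments, then $4B$ stations, and then an output port of $2B$ segments. Every segment introduced here is a run of $y$ copies of a letter that is private to this segment of $Y^\ell_C$. The port segments and the platforms, in order, form the \emph{track}. We number its segments $0,\dots,12B-1$.

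\paragraph*{The Rows of a Higher Level}
Every shift below is a run of $y$ copies of a new row letter. The sequence of these letters is the same for all $C$; only their prices depend on $C$.

We start with $2B+1$ plain shifts along the track. Each stage will advance the tokens by three track segments. So at the start of stage $d$, the token at position $k$ is in track segment $2B+1+3d+k$. This number lies in $[2B+1,10B-6]$, so all tokens are on platforms and the last station is empty. The $q$-token of a sub-block $(i,j)$ with $i+j=d$ is in segment $3B+2i+4j$. This number is even, so the two tokens of the sub-block occupy one station.

Write this sub-block as $C'+\Delta$, where $C'$ is its representative. By T3 and T1, $\Delta$ is an integer that does not depend on $\xi$, and $|\Delta|\le2H$. The station \emph{selects} the wrapper of $C'$. Every other station, except the last, selects its delay wrapper, and for a $q$-token in such a station we put $\Delta=0$. The stage has eight steps.
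\begin{enumerate}
\item In every station but the last, transfer the platforms to $a_1,a_2$ of the selected wrapper.
\item Shift along the segments $a_1,b_1,a_2,b_2$ of all wrappers. The moves from $a_1$ to $b_1$ and from $a_2$ to $b_2$ have the following increments, and all other increments are zero.
\begin{itemize}
\item Each of the $B$ $q$-tokens loses $\Gamma_\ell-\Gamma_{\ell-1}+\Delta$.
\item In each unselected wrapper of a representative, $b_1$ gains $\Gamma_{\ell-1}-H$.
\item In the delay wrapper of the last station, $b_1$ gains the \emph{surplus}, that is, the amount that makes the increments sum to zero.
\end{itemize}
\item In every wrapper, transfer $b_1,b_2$ to the input port of its gadget.
\item Run $X^{\ell-1}$.
\item In every wrapper, transfer the output port of its gadget to $c_1,c_2$.
\item Shift along the segments $c_1,d_1,c_2,d_2$ of all wrappers, undoing Step~2. Each $q$-token regains what it, or the $q$-token it replaced, lost. Each unselected wrapper of a representative loses $\Gamma_{\ell-1}-H$ from $c_2$. The surplus is removed.
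\item Transfer $d_1,d_2$ of every selected wrapper to the platforms of the next station.
\item Make one plain shift along the track.
\end{enumerate}
After the last stage, the token at position $k$ is in track segment $8B-2+k$. We finish with $2B+2$ plain shifts along the track, which bring the tokens to the output port.

\paragraph*{Correctness}
First, the prices are well defined on pairs of letters. The only shifts that involve columns of a lower level are those of Steps~3 and~5. They have price $0$ on every copy of the ports concerned. All other shifts involve private letters only.

Next, the hypotheses of Lemma~\ref{lem:shift} hold in Step~2. Since $|\Delta|\le2H\le\Gamma_{\ell-1}$, the surplus is at least
\[B(\Gamma_\ell-2\Gamma_{\ell-1})-4B\omega\Gamma_{\ell-1}\ge0.\]
A $q$-token becomes $\mathbf q-\Delta+\Gamma_{\ell-1}$. In a delay wrapper this is nonnegative, because $\Delta=0$ and $|q|\le3H$. In the wrapper of $C'$, the input $(\mathbf q-\Delta,\mathbf p)$ is tame for $C'$ by Lemma~\ref{lem:tame}(1). Hence $|q-\Delta|\le3H$, and the token is again nonnegative.

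In Step~4 all columns outside the gadgets of level $\ell-1$ are empty and have price $\infty$. Every gadget of a representative holds a tame input with the correct bias. For the unselected ones this is the input of Lemma~\ref{lem:tame}(2). We may therefore apply the invariant to the gadgets from left to right, each receiving the loads $0$ from the previous one.

The selected gadget of $C'$ returns $(\mathbf p',\mathbf q'-\Delta+\Gamma_{\ell-1})$, where $(\mathbf p',\mathbf q')$ is the output of the sub-block. An unselected gadget of a representative returns the constant pair $(0,\Gamma_{\ell-1}-H)$. Delay gadgets return their inputs. So Step~6 is also a valid shift. It restores the bias $\Gamma_\ell$ and empties everything except the tokens. The eight steps thus perform stage $d$ of Section~\ref{sec:blocks}, and the invariant holds at level $\ell$.

\paragraph*{Loading and Reading}
Let $X_u=\mathtt{i}^V\,X^K\,\mathtt{o}^V$ and $Y_v=\triangleright^{|X_u|}\,Y^K_A$, where $\mathtt i$ and $\mathtt o$ are new letters. The letter $\mathtt i$ has entry load $Q+\Gamma_K$ and price $0$ on the first half of the input port. All other letters have entry load $0$. The letter $\mathtt o$ has price $0$ on the output port.

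The first $V$ rows fill the input port with the constant pair $(Q+\Gamma_K,0)$ and have exit load $0$. The rows of $X^K$ evaluate $A_{uv}$ and also have exit load $0$. The last $V$ rows carry away the entries of $\mathbf q'+\Gamma_K$, one each. By Lemma~\ref{lem:tame}(3), the exit loads sum to $\stair(A_{uv})+V\Gamma_K$.

\paragraph*{The Size of the Construction}
In a shift of level $\ell$, the negative increments have absolute values summing to at most $B\Gamma_\ell$. All finite prices and all contents are therefore at most $B\Gamma_\ell$ in absolute value. A load is a price plus a content. At level $0$, finite prices and loads are at most $3\Gamma_0$. So Lemma~\ref{lem:carrier} applies with $\lambda=2\hat B\Gamma_K$. It gives the claimed identity with $s_1=\lambda|X_u|-V\Gamma_K$, and the scores lie in $[0,2\lambda]$.

Let $L_\ell\ge y_\ell$ be the greatest length of a string of level $\ell$, so that $L_0=2h+3$. The string $X^\ell$ consists of fewer than $26B$ shifts and fewer than $2B$ copies of $X^{\ell-1}$. Also, $|Y^\ell_C|\le12By+4B(\omega+1)(8y+L_{\ell-1})$. Hence $L_\ell\le84\omega BL_{\ell-1}$. By the choice of $\hat B$ we have $(84\omega)^K\le84\omega V^\eta$. This yields
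\[L_K=\Order(h\omega V^{1+\eta})\qquad\text{and}\qquad\lambda=\Order(\hat B\omega HV^\eta).\]

Level $0$ has $\Order(h\omega)$ letters. Every other level has $\Order(\omega)$ strings, each a concatenation of $\Order(\hat B\omega)$ runs and strings of the level below. The alphabet and the SLPs therefore have size $(2h\omega\log V)^{\Order(1)}$. To find the representatives and the numbers $\Delta$, we inspect one type and one entry for each of $\Order(K\omega\hat B^2)$ blocks, using T4. This completes the proof of Lemma~\ref{lem:strings}.

\section{A Matching Lower Bound for {\CWED}}\label{sec:lower}

\subsection{Combining Many Pairs of Strings}

Lemmas~\ref{lem:template} and~\ref{lem:strings} give $k=2^h$ row strings $X_0,\dots,X_{k-1}$ of a common length $L'$, and $k$ column strings $Y_0,\dots,Y_{k-1}$. Let the scores lie in $[0,\Lambda]$, and put $s^*=s_1-s_0$. Every pair of strings has score at least $s^*$, and some pair has a larger score exactly when $F$ is satisfiable.

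Introduce a row letter $\#$ and a column letter $\$$. They score $\Lambda$ with each other and $0$ with every other letter. Put $Y_{k+v}=Y_v$ and
\[X=\#^{2kL'}X_0\,\#^{L'}X_1\,\#^{L'}\cdots\#^{L'}X_{k-1}\,\#^{2kL'},\qquad Y=Y_0\,\$^{L'}\,Y_1\,\$^{L'}\cdots\$^{L'}\,Y_{2k-1}.\]

\begin{lemma}\label{lem:or}
$F$ is satisfiable if and only if $\score(X,Y)>ks^*+(2k-1)L'\Lambda$.
\end{lemma}
\begin{proof}
Suppose that $\score(X_u,Y_v)>s^*$, and let $d=(v-u)\bmod k$. Align every $X_i$ optimally with $Y_{i+d}$. Every $\$$ can then be aligned with a $\#$, and the total score exceeds the threshold.

Suppose instead that every pair has score $s^*$; in particular, $s^*\ge0$. Take any alignment and discard its pairs of score $0$. If the letters of $X_i$ are aligned within at most one $Y_j$, they score at most $s^*$. Otherwise they score at most $L'\Lambda$, and an entire run $\$^{L'}$ between their partners is left unaligned. Different indices $i$ give different runs. The total score is therefore at most the threshold.
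\end{proof}

\subsection{Choosing the Parameters}

Assume that an algorithm as in Theorem~\ref{the:lower} exists. We may assume $\epsilon<1$. Let $\gamma=\min\{\beta/2,(1-\alpha)/3\}$, so that $\rho=1+\alpha+\gamma$.

Take a formula with $\nu$ variables, all of which occur in it. Let $F$ be its conjunction with one new variable, and let $m>\nu$ be the number of leaves of $F$. With $Z=2^{\nu/\rho}$, choose
\[h=\lceil\alpha\log Z\rceil,\qquad T=2^{1+\lceil\gamma\log Z\rceil},\qquad\mu=D\cdot2^{\lceil(1-\alpha-3\gamma)\log Z\rceil}.\]
Lemma~\ref{lem:template} then has room for $2h+\log(\mu T^4/D)\ge\rho\log Z+4>\nu+1$ variables. We make the new variable a bit of $\delta$, so that $F$ is false for $\delta=0$. The template has
\[V=\Order(m^2Z^{1-\alpha}),\qquad H=\Order(mZ^{2\gamma}),\qquad\omega=\Order(m^8).\]

Apply Lemma~\ref{lem:strings} with a small $\eta>0$, then Lemma~\ref{lem:or}, and then~\eqref{eq:metric}. For some constant $c$, this takes $m^cZ^\alpha$ time and gives a metric instance of {\CWED} with
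\[\text{length}\le m^cZ^{1+\eta},\qquad n\le m^cZ^\alpha,\qquad W\le m^cZ^{\beta+\eta},\]
over at most $m^c$ letters. Before applying~\eqref{eq:metric}, we pad the strings with letters of score $0$ to the total length $N=\lceil m^{c'}Z^{1+\eta+\eta/\beta}\rceil$. This adds $\Order(\log N)$ rules. For a large enough constant $c'$, we have $n\le N^\alpha$ and $W\le N^\beta$, and there are at most $N^\epsilon$ letters.

\paragraph*{Time Complexity}
Choose $\eta$ such that $(1+\eta+\eta/\beta)(\rho-\epsilon)\le\rho-\epsilon/2$. The reduction and the assumed algorithm together decide satisfiability in time
\[m^{\Order(1)}Z^{\rho-\epsilon/2}=2^{(1-\epsilon/(2\rho))\nu}\,m^{\Order(1)}.\]
This contradicts Hypothesis~\ref{hyp}, and our main theorem follows.

\lowerthm*

The reduction is deterministic, so the theorem also covers randomized algorithms under the randomized form of the hypothesis. If the hypothesis is assumed for formulas of polynomial size, then an alphabet of size polylogarithmic in $N$ suffices. Our construction does not settle the case of large costs over an alphabet of constant size.

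\end{document}
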